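\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainlem}[thm]{Main Lemma}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\Lb{\overline L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\av}{av}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\title[CR mappings of finite energy]{On the meromorphic extension of CR mappings of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider measurable mappings from a smooth real hypersurface of $\C^N$ into a compact K\"ahler manifold whose complex tangential derivatives are square integrable and complex linear almost everywhere. They are not assumed to be continuous at any point. We prove that they extend meromorphically to each side for which the Levi form has a positive eigenvalue. As an application, on the boundary of a strictly pseudoconvex domain they are exactly the traces of the meromorphic mappings with finite Dirichlet integral. Minimality cannot replace the condition on the Levi form, in any codimension.
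\end{abstract}

\maketitle

\section{Introduction and statement of results}

Boundary values of holomorphic functions are recognized by the tangential Cauchy--Riemann equations alone. To recognize boundary values of meromorphic functions, Harvey and Lawson [HL] introduced CR-meromorphic functions, for which much more is required. Such a function is $\mathcal C^1$ on a dense open set, and the closure of its graph is a CR manifold off a closed null set and defines a current without boundary. Meromorphic extension to wedges was proved for this class by Dinh and Sarkis [DS] under a Levi condition, and by Merker and Porten [MP] on everywhere minimal manifolds; {\it see} also [Sa], [AHNP]. These proofs start from an open set where the linear theory applies and then remove a thin {\it closed} singularity.

In this article we show that, on hypersurfaces with nonzero Levi form, the equation and finiteness of the energy suffice.

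Let $M\subset\C^N$, $N\geq2$, be a $\mathcal C^\infty$-smooth real hypersurface with surface measure $\sigma$. We write $\nabla u$ for the distributional differential of $u$ {\it along $T^cM$ only}, and $S^{1,2}(M)$ for the Folland--Stein space of all $u\in L^2$ with $\nabla u\in L^2$. Let $X$ be a compact complex manifold, smoothly embedded in a Euclidean space. A measurable $f:M\to X$ is a {\it CR mapping of finite energy} if $\nabla f\in L^2_{\rm loc}$ and $\nabla f(x):T^c_xM\to T_{f(x)}X$ is complex linear for almost every $x$. Our main result is the following form of H.~Lewy's theorem.

\begin{thm}\label{main}
Let $M=\{\rho=0\}$, and suppose that the Levi form of $\rho$ has a positive eigenvalue on $T^c_pM$. There are a neighborhood $U$ of $p$ in $\C^N$ and a compact set $M_0\subset M$ with the following property. If $X$ is a compact K\"ahler manifold, every CR mapping $f:M\to X$ of finite energy is the trace on $M\cap U$ of a unique meromorphic mapping $F$ of class $W^{1,2}$ from $U^-:=U\cap\{\rho<0\}$ to $X$. Moreover
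$$\int_{U^-}|dF|^2\leq C(M,X)\int_{M_0}|\nabla f|^2\,d\sigma .$$
\end{thm}

On strictly pseudoconvex boundaries this gives a characterization.

\begin{thm}\label{glob}
Let $\Omega\Subset\C^N$ be a smooth strictly pseudoconvex domain and let $X$ be compact K\"ahler. The trace is a bijection from the meromorphic mappings $F:\Omega\to X$ with $\int_\Omega|dF|^2<\infty$ onto the CR mappings $\partial\Omega\to X$ of finite energy.
\end{thm}

To our knowledge both statements are new even for mappings from the sphere $S^3$ to $P_1(\C)$. They are the CR counterpart of the theorem of Uhlenbeck--Yau [UY] and Shiffman [Sh] that weakly holomorphic $W^{1,2}$ mappings are meromorphic ({\it see} [Ca] for almost complex domains). That theorem is proved by restriction to complex curves, and a strictly pseudoconvex hypersurface contains none.

The CR-meromorphic functions of [HL] have finite energy. Indeed, let $\Gamma$ be the closure of the graph and let $V$ be a section of $T^cM$. At a regular point where $\Gamma\to M$ is not an immersion, either the rank drops by two, or the kernel is a real line outside $T^c\Gamma$ and the image contains $V$. In both cases $\iota_Vd\sigma$ pulls back to zero. The other regular points form a graph over an open set of full measure, whose volume dominates $\int|\nabla f|^2$. Stokes' formula on $\Gamma$ now shows that the pointwise derivative $Vf$ is the distributional one.

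Here are three further applications. We denote Hausdorff measure by $\mathcal H^s$.

\begin{cor}
Let $X$ be compact K\"ahler.
\begin{itemize}
\item[{\bf(a)}] If the Levi form has eigenvalues of both signs at $p$, every CR mapping of finite energy is near $p$ the restriction of a meromorphic mapping. In particular it is smooth there off an analytic set of complex codimension at least two.
\item[{\bf(b)}] Let $M$ be connected, and suppose that the set $Z$ where its Levi form vanishes satisfies $\mathcal H^{2N-3}(Z)=0$ (this holds for generic $M$ if $N\geq3$). Then all CR mappings of finite energy extend meromorphically to one wedgelike domain attached to $M$.
\item[{\bf(c)}] Let $E\subset M$ be closed with $\mathcal H^{2N-2}(E)=0$. All the above results apply to $\mathcal C^1$ CR mappings $f:M\setminus E\to X$ for which $|\nabla f|^2$ is locally integrable on $M$.
\end{itemize}
\end{cor}

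In (a), the two extensions have the same trace. They form a weakly holomorphic $W^{1,2}$ mapping, and Shiffman's theorem applies. In (b), Theorem~\ref{main} and (a) give a wedgelike domain attached to $M\setminus Z$. Both $M\setminus Z$ and $M$ are globally minimal, so $Z$ is wedge removable by [MP, Theorem~1.1], and Ivashkovich's theorem (I) below applies. In (c), almost every local integral curve of a nonvanishing section of $T^cM$ misses $E$, so $f$ has finite energy on $M$. Thus for finite energy the codimension two threshold of [MP] drops to codimension one.

The hypotheses of the two theorems cannot be omitted. Put
$$b(z)=\prod_{k\geq1}\frac{z-8^{-k}}{z+8^{-k}} .$$
This function is meromorphic on $\C\setminus\{0\}$ and has an essential singularity at $0$. For $\re z\geq0$ we have $|b'(z)|\leq\sum2\cdot8^{-k}|z+8^{-k}|^{-2}\leq C/|z|$. Since $b(-z)=1/b(z)$, the spherical derivative of $b$ is at most $C/|z|$ everywhere.

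First, $b(z_1)$ is a CR mapping of class $W^{1,q}(S^3)$ for every $q<2$, and it does not extend to the ball. So the exponent $2$ is sharp. Second, the projection of $S^3$ to a Hopf surface does not extend to the ball, so the K\"ahler condition is needed. Third, let $v=\im w$ and consider the manifold in $\C_w\times\C^n_z$ given by the first $n$ of the equations
$$\re z_1=v^3,\quad\re z_2=v^2,\quad\re z_3=v^4,\quad\re z_4=v^5,\ \dots$$
It is of finite type at every point. The local energy of $b(z_1)$ is bounded by a multiple of $\int_{|z|<C}|\re z|^{2/3}|z|^{-2}<\infty$, so as in (c) this is a CR mapping of finite energy. Every wedge at the origin meets $\{z_1=0\}$, so by boundary uniqueness it extends to none of them. Hence the theorems of Tr\'epreau and Tumanov fail for this class in every codimension. We do not settle the case of codimension $\geq2$ under the Levi condition of [DS].

The proof goes as follows. Section~2 reduces the problem to convex domains in $\C^2$. Composing $f$ with a truncated chart of $X$ gives a function which is CR outside the set where $f$ leaves the chart. This set may be dense, so no continuity principle applies. We suppress it instead by a Carleman weight $e^{-kh}$ (Section~3). The main point is to construct $h$, and for this we show that {\it smooth functions of $f$ have pluriharmonic majorants controlled by the energy} (Section~5). The outcome is an extension theorem for small energy, Main Lemma~\ref{ml}. Section~4 deduces the theorem from it and Section~6 proves it.

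\section{Localization}

We use four known results. In the first two, $X$ is compact K\"ahler.

\begin{itemize}
\item[{\bf(S)}] A $W^{1,2}_{\rm loc}$ mapping from an open subset of $\C^N$ to $X$ whose differential is almost everywhere complex linear agrees almost everywhere with a meromorphic mapping. (It is holomorphic on almost all coordinate discs, and [Sh, Theorem~1] applies.)
\item[{\bf(I)}] A meromorphic mapping from an open set $V\subset\C^N$ to $X$ extends to the envelope of holomorphy of $V$ [I]. Hence it extends to every open set to which all functions of $\mathcal O(V)$ extend.
\item[{\bf(SL)}] If $\Omega\Subset\C^2$ is smooth and strictly convex and $K\subset\partial\Omega$ is compact, every continuous CR function on $\partial\Omega\setminus K$ extends holomorphically to $\Omega\setminus\widehat K$, where $\widehat K$ is the polynomial hull (Stout, Lupacciolu; {\it see} [St, Chapter~5], [Lu]).
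\item[{\bf(P)}] Let $A$ be a measurable subset of a smooth boundary arc of a plane domain. Suppose that two holomorphic mappings into $X$, defined on open subsets of the domain, have the same nontangential limit at each point of $A$. Then at almost every point of $A$ they coincide in small truncated angles.
\end{itemize}

Statement (P) is the Luzin--Privalov theorem, applied in charts of $X$ on countably many sawtooth domains. Here and below, the existence of a nontangential limit includes the requirement that the mapping be defined and holomorphic in a truncated cone of every aperture.

Theorem~\ref{main} reduces to the following statement. Strict convexity is meant in the sense of positive curvature.

\begin{thm}\label{red}
Let $\Omega\Subset\C^2$ be smooth and strictly convex, let $M=\partial\Omega$, and let $\lambda$ be a complex affine function with $\re\lambda>0$ on $\Omega$. Let $X$ be compact K\"ahler and let $f:M\cap\{\re\lambda<2\}\to X$ be a CR mapping with energy $\mathcal E:=\int|\nabla f|^2d\sigma<\infty$. Then there is a meromorphic mapping $F$ on $D:=\Omega\cap\{\re\lambda<1/8\}$ with nontangential limit $f$ almost everywhere on $M\cap\{\re\lambda<1/8\}$, and $\int_D|dF|^2\leq C\mathcal E$. The constant depends only on $X$ and $\Omega$, and is uniform for $\Omega$ in a compact smooth family.
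\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose coordinates $(w,z)\in\C^{N-1}\times\C$ centered at $p$ in which the given side is
$$\re z>\varphi(w,\im z),\qquad\varphi=\mathcal L(w)+(\im z)^2+O(3),$$
with $\mathcal L$ Hermitian. The cone $\{\mathcal L>0\}$ is open and nonempty, so we may assume that it contains every $w_j$-axis, apart from the origin.

Fix $j$ and freeze $s=(w_i)_{i\neq j}$. Near the origin, the slice of $M$ is part of the boundary of a strictly convex domain $\Omega_{j,s}\subset\C^2$ depending smoothly on small $s$. Let $\lambda=(z+\tau)/(16\tau)$. If first $\tau$ and then $s$ are small, then $\re\lambda>0$ on $\Omega_{j,s}$, and $\partial\Omega_{j,s}\cap\{\re\lambda<2\}$ lies in a fixed compact set $M_0\subset M$. By Fubini's theorem, Theorem~\ref{red} applies for almost every $s$. It gives $F_{j,s}$ on $\Omega_{j,s}\cap\{\re z<\tau\}$. Let $U$ be a box $\{|w_i|,|\im z|,|\re z-\varphi|<\tau'\}$ so small that the slices of $U^-$ lie in these sets.

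For almost every $w$, each $F_{j,s}(w_j,\cdot)$ is holomorphic on $\{z:(w,z)\in U^-\}$ with nontangential limits $f(w,\cdot)$ almost everywhere. By (P) there is at most one such mapping. Call it $F(w,\cdot)$. The pairs consisting of a point $w$ and a mapping with this property form a Borel set, so $F$ is measurable by the Lusin--Suslin theorem. Integrating the estimate of Theorem~\ref{red} in $s$, for each $j$, shows that $F\in W^{1,2}(U^-)$ with the stated bound and that $dF$ is complex linear. By (S), $F$ is meromorphic. Its trace is its limit along almost all lines in the direction of $\re z$, which is $f$.

For uniqueness, note that any $W^{1,2}$ meromorphic extension is a holomorphic curve of finite energy on almost every slice $w={\rm const}$. By the mean value inequality for holomorphic curves of small energy, its derivative is $o(1/{\rm dist}(\cdot,M))$ there. Its limits along the above lines are therefore nontangential limits, and (P) applies.
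\end{proof}

\begin{proof}[Proof of Theorem~\ref{glob}]
By uniqueness, the local extensions of $f$ glue on an inner collar of $\partial\Omega$. By Hartogs' theorem and (I) they extend to $\Omega$. Meromorphic mappings have locally finite energy, so $\int_\Omega|dF|^2<\infty$. Injectivity of the trace follows from the same uniqueness.

Conversely, let $F$ have finite Dirichlet integral. Let $\omega$ be the K\"ahler form, and let $\rho$ be a defining function which is strictly plurisubharmonic near $\overline\Omega$. The current $T=F^*\omega\wedge(dd^c\rho)^{N-2}$ is closed and positive, so
$$\frac1\eps\int_{-2\eps<\rho<-\eps}d\rho\wedge d^c\rho\wedge T\leq\int_\Omega dd^c\rho\wedge T<\infty .$$
Hence $F$ has bounded complex tangential energy on a sequence of levels $\{\rho=-\eps_k\}$ with $\eps_k\to0$. Transported to $\partial\Omega$, these restrictions converge in $L^2$ to the trace $f$, and their complex tangential derivatives converge weakly in $L^2$. Thus $\nabla f\in L^2$, and complex linearity passes to the limit.
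\end{proof}

\section{Representing measures and Carleman weights}

From now on $\Omega$ and $M$ are as in Theorem~\ref{red}, with $0\in\Omega$ and a strictly convex defining function $\rho$. For $x,y\in M$ and $z\in\overline\Omega$ put
$$x_t=e^{-t}x,\qquad\ell(z,y)=\sum\rho_{z_j}(y)(y_j-z_j),$$
$$\Lb=\rho_{\bar z_2}\partial_{\bar z_1}-\rho_{\bar z_1}\partial_{\bar z_2},\qquad R=\sum z_j\partial_{z_j}.$$
Let $d$ be the Carnot--Carath\'eodory distance on $M$, scaled so that the diameter is less than $1$. We denote its balls by $B(x,r)$, the mean over $B$ by $\av_B$, and the uncentered maximal operator by $\mathcal M$. It is classical ({\it cf.} [NSW]) that for $r\leq1$ and $0\leq t\leq4$,
\begin{equation}\label{geo}
\sigma(B(x,r))\approx r^4,\quad|\ell(x_t,y)|\approx t+d(x,y)^2,\quad\re\ell(x_t,y)\gtrsim t+|x_t-y|^2 .
\end{equation}
On a ball $B$ of radius $r$ we have the Sobolev--Poincar\'e inequality ([J], [HK])
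\begin{equation}\label{poin}
\big(\av_B|u-\av_Bu|^{8/3}\big)^{3/8}\lesssim r\big(\av_B|\nabla u|^{8/5}\big)^{5/8}.
\end{equation}
The two exponents are conjugate, which will be used in Section~5.

Let $H^2$ be the closure of $\mathcal O(\overline\Omega)$ in $L^2(M)$. Its elements are reproduced by the Cauchy--Leray integral $\mathcal Cu(z)=\int c(y)\ell(z,y)^{-2}u(y)\,d\sigma(y)$, where $c$ is smooth. By Henkin's formula ([He], [CS, Chapter~11]), for smooth $u$ the difference $u-\mathcal Cu$ on $M$ is the integral of $\Lb u$ against a kernel of size
$$\frac{|x-y|}{|\ell(x,y)\,\ell(y,x)|}\lesssim d(x,y)^{-3}.$$
The operator $Ig(x)=\int d(x,y)^{-3}g(y)\,d\sigma(y)$ is bounded on $L^2$. Approximating $u$ by smooth functions and $P$ by its dilates, we obtain the following. {\it For $u\in S^{1,2}(M)$ and $P$ bounded holomorphic on $\Omega$, there is $G\in H^2$ with}
\begin{equation}\label{hen}
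|Pu-G|\lesssim I(|P\,\Lb u|)\quad\text{almost everywhere on }M.
\end{equation}

All these constants are uniform in compact smooth families of domains. For \eqref{poin} this follows from Gray's stability theorem for contact structures. Every later constant is derived from these and from the geometry of $\Omega$ and $X$.

Following Davie and {\O}ksendal [D\O], we shall use sums of the functions
$$\beta_{x,r}(z)=\frac{r^2}{r^2+\ell(z,x)} .$$
They satisfy $\re\beta_{x,r}>0$ on $\overline\Omega$, and $\re\beta_{x,r}\geq c(K)>0$ where $|\ell(z,x)|\leq Kr^2$. On compact subsets of $\Omega$ they are $O(r^2)$.

The first part of the next lemma goes back to H\"ormander [H\"o].

\begin{lem}\label{rep}
{\bf(i)} Each $z\in\Omega$ has a probability measure $\nu_z$ on $M$, with density locally bounded in $z$, such that $G(z)=\int G\,d\nu_z$ for $G\in H^2$. If $z=x_t$ with $t\leq4$, then $\nu_z\leq Ct^{-2}\sigma|_{B(x,C\sqrt t)}$.

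{\bf(ii)} For $G\in H^2$ and $0<t\leq2$,
$$|\re G(x_t)|+t|RG(x_t)|\lesssim t^{-2}\int_{B(x,C\sqrt t)}|\re G|\,d\sigma .$$

{\bf(iii)} If $h\in\mathcal O(\Omega)$ and $\re h\geq0$, then $\int_{B(x,r)}\re h\,d\sigma\lesssim r^2\re h(0)$.
\end{lem}

\begin{proof}
(i) For $z$ away from $M$, take harmonic measure. Let $t$ be small. For $|\mu-\ell(z,x)|<ct$, the line $\{\ell(\cdot,x)=\mu\}$ cuts $\Omega$ in a convex domain whose boundary lies in $B(x,C\sqrt t)$. This domain contains a disc of radius $c\sqrt t$ about the orthogonal projection $z_\mu$ of $z$. Comparison with supporting half-planes shows that its harmonic measure at $z_\mu$ is at most $Ct^{-1/2}$ times arc length. Let $\nu_z$ be the average of these measures over $\mu$. It represents $z$, because $z_\mu$ is affine in $\mu$. The differential of $\ell(\cdot,x)|_M$ has rank one at $x$, so its Jacobian is $O(\sqrt t)$ on the ball. The coarea formula gives the bound.

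(ii) By (i), the right side bounds the real part of $\zeta\mapsto G(e^{-\zeta}x)$ on a disc $|\zeta-t|<ct$. This bounds the derivative at the center.

(iii) The complex lines through $0$ fiber $M$ by curves. The integral of $\re h$ over each curve is at most $C\re h(0)$. The lines meeting $B(x,r)$ form a set of measure $O(r^2)$.
\end{proof}

The next lemma is a variant of Carleman's formula. It makes no topological assumption on the set where $u$ fails to be CR.

\begin{lem}\label{carl}
Let $u\in S^{1,2}(M)$ and let $h\in\mathcal O(\Omega)$ satisfy $\re h\geq0$. Suppose that $\re h\geq1$ almost everywhere on $\{\Lb u\neq0\}$. Then there is a holomorphic function $\widetilde u$ on $\Omega\cap\{\re h<1/2\}$ such that
$$|\widetilde u(z)|\lesssim\int\big(|u|+I|\Lb u|\big)\,d\nu_z .$$
It has nontangential limit $u$ almost everywhere on $M\cap\{\re h<1/2\}$.
\end{lem}

\begin{proof}
Put $g=I|\Lb u|$. By \eqref{hen} there are $G_k\in H^2$, $k\geq0$, with $|e^{-kh}u-G_k|\lesssim e^{-k}g$. The function $G_{k+1}-e^{-h}G_k$ belongs to $H^2$ and is $O(e^{-k}g)$ on $M$. Where $\re h(z)<1/2$, it follows that
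$$|e^{(k+1)h}G_{k+1}-e^{kh}G_k|(z)\lesssim e^{-k/2}\int g\,d\nu_z .$$
So $e^{kh}G_k$ converges locally uniformly there to a function $\widetilde u$, and
$$\Big|\widetilde u(z)-e^{kh(z)}\int e^{-kh}u\,d\nu_z\Big|\lesssim e^{-k/2}\int g\,d\nu_z .$$
The case $k=0$ is the asserted bound.

Let $y$ be a Lebesgue point of all the functions $e^{-kh}u$, such that $\mathcal Mg(y)<\infty$ and $e^{-h}$ has at $y$ a nontangential limit of modulus greater than $e^{-1/2}$. By Lemma~\ref{rep}, the nontangential upper limit of $|\widetilde u-u(y)|$ in any cone is $O(e^{-k/2}\mathcal Mg(y))$ for every $k$. It is therefore zero.
\end{proof}

\section{Proof of Theorem~\ref{red}, part I}

The following statement, valid for every compact complex manifold $X$, is proved in Sections~5 and~6.

\begin{mainlem}\label{ml}
There are constants $K\geq4$ and $\eps_0>0$ with the following property. Let $x\in M$ and $r\leq1/K$, and let $f:B(x,Kr)\to X$ be a CR mapping of finite energy with
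$$\eps:=r^{-2}\int_{B(x,Kr)}|\nabla f|^2\,d\sigma\leq\eps_0 .$$
Then there are an open set $V\subset\Omega$, a holomorphic mapping $F:V\to X$ and a measurable set $A\subset B(x,4r)$ such that:
\begin{itemize}
\item[{\bf(1)}] $V$ contains the box $Q=\{y_t:y\in B(x,4r),\ r^2/2<t<2r^2\}$.
\item[{\bf(2)}] For $y\in B(x,r)$, the derivative of $F$ at $y_{r^2}$ in the direction $T^c_yM$ is $O(\sqrt\eps/r)$.
\item[{\bf(3)}] For $y\in A$, the set $V$ contains $\{y_t:0<t\leq r^2\}$, and $F$ has nontangential limit $f(y)$ at $y$.
\item[{\bf(4)}] $\sigma(B(x,4r)\setminus A)\lesssim\sqrt\eps\,r^4$.
\end{itemize}
\end{mainlem}

We deduce Theorem~\ref{red} in four steps. Let $r$ tend to $0$ along a sequence.

\step{Step 1: Discarding the balls of large energy.}
Let $(x^i)$ be a maximal $r$-separated subset of $M\cap\{\re\lambda\leq1\}$. For small $r$ the balls $B(x^i,Kr)$ lie in the domain of $f$ and have bounded overlap. Their scaled energies $\eps_i$ therefore satisfy
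\begin{equation}\label{sum}
\sum\eps_i\,r^2\lesssim\mathcal E .
\end{equation}
Fix a small constant $\eps_1\leq\eps_0$. Call $i$ {\it good} if $\eps_i\leq\eps_1$, and {\it bad} otherwise. For good $i$, let $F_i$, $V_i$, $A_i$ be given by the Main Lemma.

Let $n_r$ be the number of bad indices. By \eqref{sum}, the union of the bad balls has measure $O(r^2\mathcal E)$. The energy carried by this union thus tends to zero, and it dominates $r^2n_r$. Hence $r^2n_r\to0$. Put
$$h^r=\lambda+C\sum_{i\ {\rm bad}}\beta_{x^i,r},$$
with $C$ so large that $\re h^r(y_{r^2})\geq1$ whenever $y\in B(x^i,r)$ and $i$ is bad. Then $h^r\to\lambda$ locally uniformly in $\Omega$.

\step{Step 2: Gluing on an inner hypersurface.}
Suppose that $y\in B(x^i,r)\cap B(x^j,r)$ with $i$ and $j$ good. If $\eps_1$ is small, then $A_i\cap A_j\cap B(y,r)$ has positive measure by (4). Apply (P) on the complex lines through $0$, and then use analyticity in $t$. We find that $F_i=F_j$ on the segments (3) over almost all points of this set. So $F_i=F_j$ on a subset of positive volume of the connected box over $B(y,r)$, and hence on the whole box. The $F_i$ therefore glue on the union of the boxes over the good balls $B(x^i,r)$.

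Put $\Omega^r=e^{-r^2}\Omega$ and
$$N^r=\partial\Omega^r\cap\{\re h^r<1/2\},\qquad D^r=\Omega^r\cap\{\re h^r<1/2\}.$$
For small $r$ the glued mapping is holomorphic near $N^r$. The polynomial hull of $\partial\Omega^r\setminus N^r$ lies in $\{\re h^r\geq1/2\}$. By (SL) and (I) there is a meromorphic mapping $F^r$ on $D^r$ which coincides with the $F_i$ near $N^r$.

\step{Step 3: The energy estimate.}
Let $\theta\geq0$ be a smooth convex function on $\R$ vanishing exactly on $[3/8,\infty)$. Put $\psi=\theta(\re h^r)$, which is plurisubharmonic and bounded by $\theta(0)$, and put $\rho_r(z)=\rho(e^{r^2}z)$. The current $S=(F^r)^*\omega$ is closed and positive, and it is smooth near $N^r$. Stokes' formula gives
$$\int_{D^r}\psi\,dd^c\rho_r\wedge S+\int_{D^r}(-\rho_r)\,dd^c\psi\wedge S=\int_{N^r}\psi\,d^c\rho_r\wedge S .$$
The second integral is nonnegative. The third involves only the complex tangential derivative of $F^r$. By (2) and \eqref{sum},
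\begin{equation}\label{en}
\int_{\Omega^r\cap\{\re h^r<1/4\}}|dF^r|^2\lesssim\sum_{i\ {\rm good}}\frac{\eps_i}{r^2}\,r^4\lesssim\mathcal E .
\end{equation}

\step{Step 4: Passage to the limit.}
Let $M'=M\cap\{\re\lambda<1/8\}$. For $y\in M'$, let $t(y)\leq1$ be maximal such that $y_t\in D$ for $0<t<t(y)$. Let $A^r$ be the set of $y\in M'$ which belong to $A_i\cap B(x^i,r)$ for some good $i$ and satisfy $\re(h^r-\lambda)(y_t)<1/4$ for all $t\leq1$. By Lemma~\ref{rep}, the weak type inequality for $\mathcal M$, (4) and \eqref{sum},
$$\sigma(M'\setminus A^r)\lesssim r^2n_r+\sum_{i\ {\rm good}}\sqrt{\eps_i}\,r^4\lesssim r^2n_r+r\sqrt{\mathcal E}\longrightarrow0 .$$
After passing to a subsequence, almost every $y\in M'$ lies in $A^r$ for all small $r$.

For $y\in A^r$ and $0<t<t(y)$, define $\gamma^r_y(t)$ to be $F_i(y_t)$ if $t\leq r^2$, and $F^r(y_t)$ if $t>r^2$. This curve is real analytic, except for the countably many $y$ whose segment meets a point of indeterminacy. By (P), $\gamma^r_y=\gamma^{r'}_y$ for almost every $y\in A^r\cap A^{r'}$.

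Fix a ball $D_0\Subset D$ covered by the segments, and let $D'\Subset D$ be any convex domain containing $D_0$. For small $r$ and $r'$, both $F^r$ and $F^{r'}$ are defined on $D'$. They agree on a subset of positive volume of $D_0$, hence on $D'$. So the $F^r$ stabilize to a meromorphic mapping $F$ on $D$, and \eqref{en} gives $\int_D|dF|^2\lesssim\mathcal E$. Moreover $F(y_t)=\gamma_y^r(t)$ for almost every $y\in A^r$.

It remains to identify the boundary values. Fix $r$ and a good $i$. We have $F=F_i$ on the initial segment over almost every $y\in A^r\cap A_i\cap B(x^i,r)$. On each of the countably many components of $V_i\cap D$, either $F\equiv F_i$ or $\{F=F_i\}$ has zero volume. Hence for almost every such $y$ the initial segment lies in a component of the first kind. That component contains small truncated cones at $y$ of every aperture. By (3), $F$ has nontangential limit $f(y)$.

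This proves Theorem~\ref{red}, granted the Main Lemma.

\section{Pluriharmonic majorants}

We now construct the weight required in Lemma~\ref{carl}. If $G$ is holomorphic with finite Dirichlet integral in the ball of $\C^2$, then $|G|^2$ has a pluriharmonic majorant. This follows from Berndtsson's theorem [Be], or from the theory of the Sarason function [AHMR]. The next proposition is a nonlinear analogue in which no extension is known in advance. It requires only that $v$ be the real part of a CR function up to quadratic errors.

\begin{prop}\label{maj}
Let $v:M\to[0,1]$ be measurable and let $\phi\in S^{1,2}(M)$ be vector-valued. Suppose that for every value $b$ of $\phi$ there is $u_b\in S^{1,2}(M)$ such that, almost everywhere,
\begin{equation}\label{hyp}
|v-\re u_b|\leq C_0|\phi-b|^2,\qquad|\Lb u_b|\leq C_0|\phi-b|\,|\nabla\phi| .
\end{equation}
Then there is $h\in\mathcal O(\Omega)$ such that $\re h\geq v$ almost everywhere on $M$, $\re h(z)=\int\re h\,d\nu_z$ for all $z\in\Omega$, and
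$$\re h(0)\leq C(C_0)\int_M\big(v+|\nabla\phi|^2\big)\,d\sigma .$$
\end{prop}

\begin{proof}
For $j\geq0$ put $r_j=2^{-j}$, $t_j=4^{-j}$ and
$$o_j(x)=r_j\big(\av_{B(x,r_j)}|\nabla\phi|^{8/5}\big)^{5/8},\qquad E_j=\sum_{i\leq j}2^{-(j-i)/2}o_i^2,$$
$$W=\sum_jE_j\approx\sum_jo_j^2,\qquad\|g\|_{x,j}=r_j^{-4}\int\Big(1+\frac{d(x,y)}{r_j}\Big)^{-6}|g(y)|\,d\sigma(y).$$
We have $\|g\|_{x,j}\lesssim\sum_{i\leq j}4^{-(j-i)}\av_{B(x,r_i)}|g|$.

\step{Step 1: Properties of the error terms.}
Set $o_{-1}=o_0$. If $d(x,y)\leq r_l$, then $o_l(y)\lesssim o_{l-1}(x)$. So $E_j(x)\approx E_j(y)$ whenever $d(x,y)\leq r_j$.

Next let $l\geq i$. Let $m(y)$ be the mean of $|\nabla\phi|^{8/5}$ over $B(y,r_l)$, and let $\overline m$ be its mean over $B(x,2r_i)$. On $B(x,r_i)$, the function $m$ is $O((r_i/r_l)^4\overline m)$ and has mean $O(\overline m)$. Since $o_l^2=r_l^2m^{5/4}$, we get $\av_{B(x,r_i)}o_l^2\lesssim r_lr_i\overline m^{5/4}\lesssim o_{i-1}(x)^2$. Together with the previous remark, this gives $\av_{B(x,r_i)}E_j\lesssim E_i(x)\leq2^{(j-i)/2}E_j(x)$ for $i\leq j$. Therefore
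\begin{equation}\label{slow}
\|E_j\|_{x,j}\lesssim E_j(x).
\end{equation}

We claim that $W$ has a pluriharmonic majorant. Put $g=(\mathcal M|\nabla\phi|^{8/5})^{5/8}$, so that $\|g\|_2\lesssim\|\nabla\phi\|_2$. For $\tau\in2^{\mathbb Z}$ consider the balls $B(x,r_j)$ with $o_j(x)>\tau r_j$. They lie in $\{g>\tau\}$. By Vitali's lemma there is a disjoint subfamily $B(x^{\tau,i},r_{\tau,i})$ such that each of these balls meets a member of at least half its radius. Summing geometric series, we obtain
$$W(x)\lesssim\sum_\tau\tau^2\sum_{j:\,o_j(x)>\tau r_j}r_j^2\lesssim\sum_{\tau,i}\tau^2r_{\tau,i}^2\,{\bf1}_{B(x^{\tau,i},5r_{\tau,i})}(x).$$
Put $h_0=C\sum_{\tau,i}\tau^2r_{\tau,i}^2\,\beta_{x^{\tau,i},r_{\tau,i}}$ with $C$ large. Then $\re h_0\geq W$ on $M$, and
\begin{equation}\label{h0}
\int W\,d\sigma\lesssim\re h_0(0)\lesssim\sum_\tau\tau^2\sigma\{g>\tau\}\lesssim\int|\nabla\phi|^2\,d\sigma .
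\end{equation}

\step{Step 2: Approximation at one scale.}
We construct functions $G_{x,j}\in H^2$ with
\begin{equation}\label{app}
\|v-\re G_{x,j}\|_{x,j}\lesssim E_j(x).
\end{equation}
Fix $x$ and $j$. Write $r=r_j$, $B_i=B(x,r_i)$ and $\langle y\rangle=1+d(x,y)/r$. By \eqref{poin} there is a value $b$ of $\phi$ with $|b-\av_{B_j}\phi|\lesssim o_j(x)$. For $i\leq j$, telescoping gives
$$\big(\av_{B_i}|\phi-b|^{8/3}\big)^{3/8}\lesssim s_i:=o_i(x)+\dots+o_j(x).$$
Let $u=u_b$. By \eqref{hyp} and H\"older's inequality,
$$\av_{B_i}\big(|v-\re u|+r_i|\Lb u|\big)\lesssim s_i^2 .$$

Apply \eqref{hen} with $P=(1+\ell(\cdot,x)/r^2)^{-1/2}$, for which $|P(y)|\approx\langle y\rangle^{-1}$, and divide by $P$. We obtain $G\in H^2$ with
$$|u-G|(y)\lesssim\langle y\rangle\int d(y,y')^{-3}\langle y'\rangle^{-1}|\Lb u(y')|\,d\sigma(y').$$
Splitting the next integral at $d(y,y')=r\langle y'\rangle/2$ shows that
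$$r^{-4}\int\langle y\rangle^{-5}d(y,y')^{-3}\,d\sigma(y)\lesssim r^{-3}\langle y'\rangle^{-3}.$$
Consequently
$$\|u-G\|_{x,j}\lesssim r^{-3}\int\langle y'\rangle^{-4}|\Lb u(y')|\,d\sigma(y')\lesssim\sum_{i\leq j}2^{-(j-i)}s_i^2 .$$
The same sum bounds $\|v-\re u\|_{x,j}$. Since $s_i^2\leq(j-i+1)\sum_{l=i}^jo_l(x)^2$, the sum is $O(E_j(x))$. This proves \eqref{app}.

Both sides of \eqref{app} change by bounded factors when $x$ moves by $r_j$. So we may take $G_{x,j}$ independent of $x$ on each piece of a finite Borel partition of $M$.

\step{Step 3: Summation over the scales.}
We use a reproducing formula of Calder\'on type. For $0<t\leq1$ put
$$\Theta_ta(z)=t\,(R\,\mathcal Ca)(e^{-t}z),\qquad\Lambda_tG(x)=G(x_{2t})+2t\,RG(x_{2t}).$$
The function $\Theta_ta$ is holomorphic near $\overline\Omega$. By \eqref{geo}, the kernel of $\Theta_t$ on $M$ is $O(t(t+d^2)^{-3})$. Hence $|\Theta_ta(x)|\lesssim\|a\|_{x,j}$ for $t_{j+1}\leq t\leq t_j$. If $a(y)=tRG(y_t)$ for a single $G\in H^2$, then
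$$4\,\Theta_ta(x)=4t^2R^2G(x_{2t})=-t\,\partial_t\Lambda_tG(x).$$

For $t_{j+1}<t\leq t_j$ define
$$a_t(y)=t\,RG_{y,j}(y_t),\qquad H_j=4\int_{t_{j+1}}^{t_j}\Theta_ta_t\,\frac{dt}t\in\mathcal O(\overline\Omega).$$
By Lemma~\ref{rep}(ii) and \eqref{app},
$$|a_t(y)-t\,RG_{x,j}(y_t)|\lesssim E_j(y)+r_j^{-4}\int_{B(y,Cr_j)}|v-\re G_{x,j}|\,d\sigma .$$
As a function of $y$, the right side has $\|\cdot\|_{x,j}$-norm $O(E_j(x))$, by \eqref{slow}, Fubini's theorem and \eqref{app}. Thus
$$|H_j(x)-(\Lambda_{t_{j+1}}-\Lambda_{t_j})G_{x,j}(x)|\lesssim E_j(x).$$

Put $v_j(x)=\re\Lambda_{t_j}G_{x,j}(x)$. Applying Lemma~\ref{rep}(ii) to $G_{x,j}-G_{x,j+1}$, we deduce
\begin{equation}\label{tel}
|\re H_j-(v_{j+1}-v_j)|\lesssim E_j+E_{j+1}.
\end{equation}
Applying it to $G_{x,0}$ and to $G_{x,j}-v(x)$ gives
$$|v_0|\lesssim W+\int v\,d\sigma,\qquad|v_j(x)-v(x)|\lesssim E_j(x)+\av_{B(x,Cr_j)}|v-v(x)| .$$
In particular $|v_j|\lesssim1+W$, and $v_j\to v$ in $L^1$.

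By \eqref{tel}, the functions $p_n=\re(H_0+\dots+H_{n-1})$ satisfy $|p_n-v_n|\lesssim W+\int v$ on $M$. They are dominated by an integrable function, so a subsequence converges weakly in $L^1(M)$. The limit $p$ satisfies $|p-v|\lesssim W+\int v$. Its Poisson integral is a locally uniform limit of pluriharmonic functions, so it equals $\re H$ for some $H\in\mathcal O(\Omega)$. Take
$$h=H+C\Big(h_0+\int v\,d\sigma\Big)$$
with $C$ large. Then $\re h\geq v$ on $M$, and \eqref{h0} gives the bound for $\re h(0)$. The representation by $\nu_z$ holds for $p_n$ and for the partial sums of $\re h_0$, and it passes to the limit.
\end{proof}

\section{Proof of Theorem~\ref{red}, part II}

We prove Main Lemma~\ref{ml} in three steps. Let $n=\dim_\C X$. By compactness there are $\delta,\delta'>0$ and, for each $a\in X$, a smooth mapping $\chi:X\to\C^n$ with the following properties. It vanishes at $a$, it is a holomorphic chart on $\{|\xi-a|<3\delta\}$, and the inverse chart $\chi^{-1}$ is defined on the ball of radius $\delta'$. The derivatives of $\chi$ and $\chi^{-1}$, and those of the cut-off functions below, are bounded independently of $a$.

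\step{Step 1: Reading $f$ in a chart.}
Put $\kappa(z)=\ell(z,x)/(K_0r^2)$. By \eqref{geo} we can fix $K_0$ so that $|\kappa|\leq1/20$ on the tent
$$T=\{y_t:y\in B(x,4r),\ 0\leq t\leq2r^2\}.$$
Then fix $K$ so that $B:=B(x,Kr)$ contains $M\cap\{|\kappa|\leq5\}$ and the supports of all $\nu_z$ with $z\in T\cap\Omega$. On $B$ we have $|\nabla\kappa|\lesssim1/r$, because $\nabla\ell(\cdot,x)$ vanishes at $x$.

By \eqref{poin} there is $a\in X$ with
\begin{equation}\label{mean}
\int_B|f-a|^2\,d\sigma\lesssim\eps r^4 .
\end{equation}
Let $\eta$ be a cut-off function on $\C$, equal to $1$ on $\{|\zeta|\leq1\}$ and supported in $\{|\zeta|\leq2\}$. Put $u=\eta(\kappa)\,\chi(f)$, extended by zero to $M$. Then $u\in S^{1,2}(M)$ and
\begin{equation}\label{small}
\int\big(|u|+r|\Lb u|\big)\,d\sigma\lesssim\sqrt\eps\,r^4 .
\end{equation}
By the chain rule, $\Lb u=0$ almost everywhere on $\{|\kappa|<1,\ |f-a|<2\delta\}$.

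\step{Step 2: Construction of the weight.}
Choose smooth functions $\Psi,\vartheta:X\times\C\to[0,1]$ such that
\begin{itemize}
\item $\Psi=1$ on $\{|\xi-a|\geq2\delta,\ |\zeta|\leq1\}$, with support in $\{|\xi-a|\geq\delta,\ |\zeta|\leq2\}$;
\item $\vartheta=1$ on $\{|\xi-a|\geq\delta/2,\ |\zeta|\leq3\}$, with support in $\{|\xi-a|\geq\delta/4,\ |\zeta|\leq4\}$.
\end{itemize}
For $q\in X\times\C$ let $J(q)=\vartheta(q)\,(1,q)$, a point of a Euclidean space. Put $v=\Psi(f,\kappa)$ and $\phi=J(f,\kappa)$, both extended by zero to $M$. By \eqref{mean},
$$\int\big(v+|\nabla\phi|^2\big)\,d\sigma\lesssim\int_B|\nabla f|^2\,d\sigma+r^{-2}\sigma\big(B\cap\{|f-a|\geq\delta/4\}\big)\lesssim\eps r^2 .$$

We verify \eqref{hyp}. Let $\delta_1>0$ be a small constant and let $b$ be a value of $\phi$. If $b$ is at distance at least $\delta_1$ from $J({\rm supp}\,\Psi)$, take $u_b=0$.

Otherwise, every $q$ with $|J(q)-b|<\delta_1$ satisfies $\vartheta(q)>1-2\delta_1$ and lies within $O(\delta_1)$ of ${\rm supp}\,\Psi$. Hence $J(q)=(1,q)$ for all such $q$. In particular $b=(1,q_0)$, and the conditions $|J(q)-b|<\delta_1$ and $|q-q_0|<\delta_1$ are equivalent. In a holomorphic chart at $q_0$, taken from a fixed finite atlas, the first order Taylor polynomial of $\Psi$ is the real part of a complex affine function. Multiply this function by a cut-off equal to $1$ for $|q-q_0|\leq\delta_1/2$ and supported in $|q-q_0|<\delta_1$. Let $u_b$ be the composition of the product with the CR mapping $(f,\kappa)$, extended by zero. Where $|\phi-b|<\delta_1/2$, we have $\Lb u_b=0$ and $|v-\re u_b|\lesssim|\phi-b|^2$. Elsewhere $|v-\re u_b|\lesssim1$ and $|\Lb u_b|\lesssim|\nabla\phi|$. So \eqref{hyp} holds with $C_0$ depending only on $X$ and $\Omega$.

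Proposition~\ref{maj} gives $h_1$ with $\re h_1\geq v$ on $M$ and $\re h_1(0)\lesssim\eps r^2$. By Lemma~\ref{rep}(iii),
\begin{equation}\label{loc}
\int_B\re h_1\,d\sigma\lesssim\eps r^4 .
\end{equation}
Put
$$h=h_1+\frac{2\kappa}{1+\kappa}.$$
Since $\re\kappa\geq0$, the last term has nonnegative real part. Its real part is at least $1$ where $|\kappa|\geq1$, and at most $1/10$ on $T$. Also $v=1$ where $|\kappa|<1$ and $|f-a|\geq2\delta$. Hence $\re h\geq1$ almost everywhere on $\{\Lb u\neq0\}$.

\step{Step 3: The extension.}
Let $\widetilde u$ be given by Lemma~\ref{carl}, applied to each component of $u$. Define
$$V=\{z\in\Omega:\re h(z)<1/2,\ |\widetilde u(z)|<\delta'\},\qquad F=\chi^{-1}\circ\widetilde u,$$
$$g={\bf1}_B\big(\re h_1+|u|+I|\Lb u|\big).$$
We have $\int_Bd(y,y')^{-3}d\sigma(y)\lesssim r$ for every $y'$. So \eqref{small} and \eqref{loc} give $\int g\,d\sigma\lesssim\sqrt\eps\,r^4$.

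For $z\in T\cap\Omega$ we have $\re h(z)\leq1/10+\int g\,d\nu_z$. Hence there is a constant $c>0$ such that
$$z\in T\cap\Omega,\ \ \int g\,d\nu_z\leq c\quad\Longrightarrow\quad z\in V\ \text{ and }\ |\widetilde u(z)|\lesssim\int g\,d\nu_z .$$

On $Q$, Lemma~\ref{rep} gives $\int g\,d\nu_z\lesssim\sqrt\eps$. For small $\eps_0$ this proves (1), and it shows that $|\widetilde u|\lesssim\sqrt\eps$ on $Q$. For $y\in B(x,r)$, the box $Q$ contains a disc of radius comparable to $r$, centered at $y_{r^2}$ and parallel to $T^c_yM$. Cauchy's estimate on this disc gives (2).

Finally, let $A$ be the set of $y\in B(x,4r)$ with $\mathcal Mg(y)\leq c'$, where $c'$ is a small constant, with a null set removed. The weak type inequality gives (4). For $y\in A$ and $0<t\leq r^2$ we have $\int g\,d\nu_{y_t}\lesssim c'$, so $y_t\in V$. Moreover $g(y)\leq c'$. Thus $\re h(y)<1/2$, $|u(y)|<\delta'$ and $v(y)<1$, and the last inequality forces $|f(y)-a|<2\delta$. By Lemma~\ref{carl}, $V$ contains truncated cones of every aperture at $y$, and in them $F$ tends to $\chi^{-1}(u(y))=f(y)$. This is (3).

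Main Lemma~\ref{ml} is proved, and with it Theorems~\ref{red}, \ref{main} and~\ref{glob}. \hfill$\square$

\end{document}
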